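\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}

\def\Dfn#1{{\sf #1}}
\def\pink{\pi_{n,k}}
\def\Dnk{\Delta_{n,k}}
\def\Gnk{\Gamma_{n,k}}
\def\ch#1{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that $k$-triangulations form a subword complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of C.~Stump's theorem that the
$k$-triangulations of a convex $n$-gon are the facets of a subword complex.
We run insertion sort with one comparison switched off for each chord in a
given set, and read the size of the largest crossing off the output.
\end{abstract}
\maketitle

\section{Introduction}

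Let $n$ and $k$ be positive integers with $2k+1\le n$, and number the vertices
of a convex $n$-gon from $1$ to $n$ in cyclic order. For $i<j$, the side or
diagonal joining $i$ and $j$ is the \Dfn{chord} $\ch{ij}$. An
\Dfn{$r$-crossing} is a set of $r$ mutually crossing chords, that is, a set
$\{\ch{i_1j_1},\ldots,\ch{i_rj_r}\}$ with
\begin{equation}\label{eq:crossing}
  i_1<\cdots<i_r<j_1<\cdots<j_r .
\end{equation}
A chord in a $(k+1)$-crossing has at least $k$ vertices strictly on either
side of it, and hence belongs to
$$\Gnk:=\big\{\ch{ij} : k<j-i<n-k\big\}.$$
The subsets of $\Gnk$ containing no $(k+1)$-crossing form a simplicial complex
$\Dnk$, whose facets are called \Dfn{$k$-triangulations}. We refer to
\cite{PS09} for their history.

Write $s_a$ for the transposition $(a,a+1)$. A \Dfn{reduced word} for a
permutation $\pi$ is a shortest expression of $\pi$ as a product of the $s_a$;
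its length $\ell(\pi)$ is the number of inversions of $\pi$. Given a word $Q$
in the $s_a$, the \Dfn{subword complex} $\Delta(Q,\pi)$ of A.~Knutson and
E.~Miller \cite{KM04,KM05} has the positions of $Q$ as its ground set, and its
facets are the complements of those subwords that are reduced words for $\pi$.
The following result explains the interest in recognizing a complex as a
subword complex. We use it only for Corollary~\ref{cor:sphere}.

\begin{theorem}[{Knutson, Miller
\cite[Theorem~2.5, Lemma~3.4, Corollary~3.8]{KM04}}]\label{th:KM}
If $Q$ contains a reduced word for $\pi$, then $\Delta(Q,\pi)$ is
vertex-decomposable. If moreover $\pi$ is the Bruhat-largest permutation having
a reduced word in $Q$, then $\Delta(Q,\pi)$ is a triangulated sphere.
\end{theorem}

C.~Stump \cite{Stu11} showed that $\Dnk$ is a subword complex. His argument
combines three theorems: the purity of $\Dnk$ \cite{DKM02,Nak00}, the
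decomposition of $k$-triangulations into stars due to V.~Pilaud and F.~Santos
\cite{PS09}, and the duality between antidiagonals and reduced pipe dreams
\cite[Theorem~B]{KM05}. V.~Pilaud and M.~Pocchiola \cite{PP12} obtained an
equivalent statement about pseudoline arrangements, also starting from the
stars. M.~Rubey \cite{Rub12} proved a generalization to moon polyominoes by a
detailed analysis of chute moves. The shortest derivation we know of is that of
L.~Serrano and C.~Stump \cite{SS12}. It leaves the main work to the antidiagonal
duality, which N.~Jia and E.~Miller \cite{JM08} proved directly by a study of
regions bounded by pipes.

The proof in this note uses none of these results. It consists of checking that
two arrays of integers satisfy the same recurrence, and of applying this to a
single run of a sorting algorithm.

The tools come from the theory of sorting and string comparison. The recurrence
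is the classical one for longest common subsequences \cite{WF74}. P.~Krusche and
A.~Tiskin \cite[Sections~3 and~6]{KT09} showed that a network of adjacent
comparators with inputs $0$ and $1$ computes the length of a longest common
subsequence, and Lemma~\ref{le:key} below is their observation transferred to
chords of a polygon. Comparing all entries with a threshold is the idea behind
the zero-one principle \cite[Section~5.3.4]{Knu73}, and sorting with prescribed
comparators removed is used in \cite[Section~2.2]{PP12} to construct greedy
pseudoline arrangements. Our contribution is to show that these ideas alone
prove Stump's theorem.

\section{Results}

Consider the permutation and the word
$$\pink:=[1,\ldots,k,\ n-k,n-k-1,\ldots,k+1],\qquad
  Q_{n,k}:=\prod_{r=1}^{n-k-1}\big(s_{n-k-1}s_{n-k-2}\cdots s_r\big),$$
the factors being written from left to right for increasing $r$. Let $Q'_{n,k}$
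be the subword of $Q_{n,k}$ formed by the letters $s_a$ with $a>k$. As in
\cite{Stu11}, we identify the letter $s_a$ of the $r$-th factor with the chord
$\ch{ij}$ given by $i=a-r+1$ and $j=n+1-r$. The conditions $1\le r\le a$ and
$k<a<n-k$ then say exactly that $\ch{ij}\in\Gnk$. In other words,
\begin{equation}\label{eq:dictionary}
  \begin{minipage}{0.85\textwidth}
    read from right to left, $Q'_{n,k}$ has one letter $s_{n-j+i}$ for each
    $\ch{ij}\in\Gnk$, in order of increasing $j$ and, for equal $j$, of
    increasing $i$.
  \end{minipage}
\end{equation}

\begin{theorem}[{Stump \cite[Theorem~2.1]{Stu11}}]\label{th:main}
Under this identification, $\Dnk=\Delta(Q'_{n,k},\pink)$.
\end{theorem}

We record two known consequences. Note that the purity of $\Dnk$ is here an
outcome of the proof rather than an ingredient.

\begin{corollary}\label{cor:sphere}
All $k$-triangulations have $k(n-2k-1)$ chords, and $\Dnk$ is a
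vertex-decomposable triangulated sphere.
\end{corollary}

\begin{corollary}\label{cor:pipes}
Complementation in $\Gnk$ is a bijection from $k$-triangulations to the
\Dfn{reduced pipe dreams} for $\pink$, that is, to the subwords of $Q_{n,k}$
that are reduced words for $\pink$.
\end{corollary}

Corollary~\ref{cor:pipes} is the statement from which the determinantal formula
for the number of $k$-triangulations is derived in \cite{Stu11}, by means of
\cite{FK97}.

\section{Proofs}

Let $G$ be an arbitrary set of chords. Starting from $u_1:=[1]$, we construct
for $j=2,\ldots,n$ a list $u_j$ of the numbers $1,\ldots,j$. In \Dfn{round $j$},
we put $j$ in front of $u_{j-1}$ and then carry out the following
\Dfn{step $\ch{ij}$} for $i=1,\ldots,j-1$ in turn:
\begin{itemize}
  \item if $\ch{ij}\in G$, do nothing;
  \item if $\ch{ij}\notin G$, put the entries in positions $i$ and $i+1$ in
        increasing order.
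\end{itemize}
The resulting list is $u_j$. For $G=\emptyset$, this is insertion sort.

We say that a crossing \Dfn{passes over $p$} if each of its chords $\ch{ij}$
satisfies $i\le p<j$. The empty set counts as a crossing of size $0$.

\begin{lemma}\label{le:key}
Let $1\le p<n$. The maximal size of a crossing in $G$ passing over $p$ is the
number of entries greater than $p$ among the first $p$ entries of $u_n$.
\end{lemma}

\begin{proof}
Call a number \Dfn{large} if it is greater than $p$. For
$0\le i\le p\le j\le n$, let
\begin{itemize}
  \item $C(i,j)$ be the maximal size of a crossing in $G$ whose chords join
        $\{1,\ldots,i\}$ to $\{p+1,\ldots,j\}$,
  \item $N(i,j)$ be the number of large entries among the first $i$ entries
        of $u_j$.
\end{itemize}
We have to show that $C(p,n)=N(p,n)$. Both arrays vanish for $i=0$ and for
$j=p$, so it suffices to check that, for $1\le i\le p<j\le n$, both satisfy
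$$X(i,j)=
  \begin{cases}
    X(i-1,j-1)+1 & \text{if } \ch{ij}\in G,\\
    \max\big\{X(i-1,j),\,X(i,j-1)\big\} & \text{if } \ch{ij}\notin G.
  \end{cases}$$

For $C$, we use \eqref{eq:crossing}. If $\ch{ij}\in G$, then this chord extends
every crossing considered for $(i-1,j-1)$, while removing the last chord from a
crossing considered for $(i,j)$ leaves one for $(i-1,j-1)$. If
$\ch{ij}\notin G$, then no crossing considered for $(i,j)$ uses both vertices
$i$ and $j$, since both would belong to its last chord.

For $N$, we look at the list just after step $\ch{ij}$. Its first $i$ entries
are not touched again in round $j$, so they are the first $i$ entries of $u_j$.
If $\ch{ij}\in G$, the round has so far permuted only the first $i$ positions.
These therefore hold the large entry $j$ and the first $i-1$ entries of
$u_{j-1}$, whence $N(i,j)=N(i-1,j-1)+1$. If $\ch{ij}\notin G$, the first $i+1$
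positions hold $j$ and the first $i$ entries of $u_{j-1}$, and the entries $x$
and $y$ in positions $i$ and $i+1$ satisfy $x<y$. Counting large entries in the
first $i-1$ and in the first $i+1$ positions gives
$$N(i-1,j)=N(i,j)-\chi(x>p),\qquad N(i,j-1)=N(i,j)-\chi(y\le p),$$
where $\chi$ is $1$ for a true statement and $0$ for a false one. As $x<y$, at
least one of the two subtracted terms is $0$. This is the recurrence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $F\subseteq\Gnk$, and run the algorithm with $G$ consisting of $F$ and all
chords outside $\Gnk$. The sets $F$ and $G$ contain the same $(k+1)$-crossings.

During round $j$, write the unused numbers $n,\ldots,j+1$ in front of the list.
The algorithm then operates on a single list of length $n$, initially
$[n,\ldots,1]$, and step $\ch{ij}$ concerns the two positions exchanged by
$s_{n-j+i}$. By \eqref{eq:dictionary}, it thus reads the letters of $Q'_{n,k}$
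outside $F$ from right to left, and applies each one if and only if doing so
removes an inversion. In particular, the first $k$ and the last $k$ entries
never move, so
$$u_n=[n,\ldots,n-k+1,\ v_{k+1},\ldots,v_{n-k},\ k,\ldots,1]$$
for some rearrangement $v$ of $k+1,\ldots,n-k$.

By \eqref{eq:crossing}, every $(k+1)$-crossing passes over some $p$ with
$k<p<n-k$, namely $p=i_{k+1}$. For $p$ in this range, Lemma~\ref{le:key} says
that the maximal size of a crossing in $G$ passing over $p$ is
$$k+\#\{a : k<a\le p,\ v_a>p\}.$$
The second term vanishes for all these $p$ exactly when
$\{v_{k+1},\ldots,v_p\}=\{k+1,\ldots,p\}$ for all of them. Hence
\begin{equation}\label{eq:sorts}
  F\in\Dnk \quad\Longleftrightarrow\quad v \text{ is increasing}.
\end{equation}

The permutation $\pink$ is the involution reversing the middle positions
$k+1,\ldots,n-k$, and $\ell(\pink)=\binom{n-2k}{2}$ is the number of inversions
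of the decreasing list that initially fills these positions. So a subword of
$Q'_{n,k}$ is a reduced word for $\pink$ if and only if its letters, applied
from right to left, sort this list and each of them removes an inversion.

If $F\in\Dnk$, then by \eqref{eq:sorts} the letters applied by the algorithm
form such a subword. It is disjoint from $F$, so $F\in\Delta(Q'_{n,k},\pink)$.
Conversely, if $F$ is a facet of $\Delta(Q'_{n,k},\pink)$, then the letters
outside $F$ form such a subword. The algorithm therefore applies all of them and
sorts the middle positions, so $F\in\Dnk$ by \eqref{eq:sorts}. As $\Dnk$ is
closed under taking subsets, the two complexes are equal.
\end{proof}

\begin{example}
Let $n=8$ and $k=2$, and let
$T=\{\ch{25},\ch{26},\ch{27},\ch{36},\ch{38},\ch{58}\}$ be the
$2$-triangulation used as an example in \cite{PS09,Stu11}. The lists in the
preceding proof are as follows.
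$$\begin{array}{l|cccccc}
  F & u_3 & u_4 & u_5 & u_6 & u_7 & u_8\\ \hline
  T & 321 & 3421 & 35421 & 365421 & 7354621 & 87\,3456\,21\\
  T\cup\{\ch{14}\} & 321 & 4321 & 45321 & 465321 & 7453621 & 87\,4356\,21
\end{array}$$
In the first row, the middle positions end up sorted. The exchanges occur at
$\ch{14}$, $\ch{15}$, $\ch{16}$, $\ch{37}$, $\ch{47}$, $\ch{48}$, and read
backwards they give the reduced word $s_4s_5s_4s_3s_4s_5$ for $\pi_{8,2}$. In
the second row, the first three entries of $u_8$ are greater than $3$, which
detects the $3$-crossing $\{\ch{14},\ch{25},\ch{36}\}$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
By Theorem~\ref{th:main}, the size of each facet is
$$|\Gnk|-\ell(\pink)=\frac{n(n-2k-1)}{2}-\binom{n-2k}{2}=k(n-2k-1).$$
Since $\emptyset\in\Dnk$, the word $Q'_{n,k}$ contains a reduced word for
$\pink$. All its letters lie in the group generated by
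$s_{k+1},\ldots,s_{n-k-1}$, whose Bruhat-largest element is $\pink$. Both parts
of Theorem~\ref{th:KM} therefore apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pipes}]
As $\pink$ fixes $1,\ldots,k$, its reduced words do not involve
$s_1,\ldots,s_k$. Those occurring in $Q_{n,k}$ thus occur in $Q'_{n,k}$, and the
claim is Theorem~\ref{th:main} restricted to facets.
\end{proof}

\begin{remark}
When the chords outside $G$ form a reduced pipe dream, Lemma~\ref{le:key} is
also a case of \cite[Proposition~9 and Lemma~11]{JM08}. The most laborious part
of \cite{JM08} is Proposition~12, which shows that the pipe dreams to be
considered are in fact reduced; in \cite{Stu11}, reducedness is obtained from
the stars. No such step is needed above, because Lemma~\ref{le:key} holds for
every set $G$ and the exchanges made by the algorithm automatically form a
reduced word.
\end{remark}

\end{document}
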